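\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Memoryless Delegation:\\ A Short Proof that a Random Cap Is Robustly Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why can no mechanism beat a random cap? \citet{jia2026} showed that a lottery
over caps is max--min optimal in quadratic constant-bias delegation when only
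the mean of the state is known. We give a short, self-contained proof of this
saddle-point theorem from the mean, the variance and the memorylessness of one
exponential random variable. A single deviation, in which every type overstates
the state by the same small amount, bounds the payoff of every mechanism. The
payoff of the optimal cap follows in all states at once from the same three
facts. The proof needs no envelope theorem, no monotonicity of the allocation
and no integration by parts. It also shows that the theorem remains true when
only upward misreports have to be deterred.
\end{abstract}

\section{Introduction}\label{sec:intro}

A principal who leaves a decision to a better-informed agent must decide how
far to trust him. If the agent favors high actions, the natural safeguard is a
cap. Whether a cap is the best safeguard depends on the distribution of the
agent's information, which the principal may not know.

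\citet{jia2026} solves the problem of a principal who has quadratic loss, faces
a constant bias $b$, and knows only the mean of the state. She should draw the
cap at random, and no other incentive-compatible mechanism guarantees her more.
His proof characterizes incentive compatibility by an envelope identity and a
monotonicity condition, writes the principal's payoff as an integral against a
signed measure, and evaluates that measure at the worst-case distribution. A
separate computation over three ranges of states gives the payoff of the random
cap.

We prove the same theorem without these steps. The idea is to undo the
truncations in the two optimal strategies. Nature's distribution is an
exponential distribution whose tail has been pooled at its mean. Pooling reduces
the principal's loss by a fixed amount, so it is enough to consider an
exponential state. But an exponential population that is shifted down by $h$
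contains a copy of itself, with weight $e^{-h/b}$. Since no type gains by
overstating the state by $h$, the gap $D$ between the state and the action must
satisfy
\[
\E(D-h)^2\geq e^{-h/b}\,\E D^2 .
\]
Letting $h$ tend to zero gives $\E(D-b)^2\geq b^2$, which is the bound on the
principal's loss that we need. The optimal cap is likewise a fair mixture of a
constant and a truncated, reflected exponential variable, and memorylessness
gives the effect of this truncation in one line.

\paragraph{Related literature.}
The delegation problem goes back to \citet{holmstrom1984}; see
\citet{alonso2008} and \citet{amador2013} for conditions under which intervals
are optimal. \citet{kovac2009} characterize stochastic incentive-compatible
mechanisms under quadratic loss, and \citet{kleiner2022} treats them through the
agent's convex indirect utility. Both approaches rest on the envelope formula.

Second, our argument has relatives in robust mechanism design.
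\citet{bergemann2017} bound auction revenue with one family of upward
deviations, and \citet{brooks2021} combine exponential signals with local
incentive constraints. Our shift inequality can be read as a one-sided,
finite-difference form of Stein's identity for the exponential distribution
\citep[see][]{ross2011}. Certifying a guarantee under a mean constraint by an
affine lower bound is standard \citep[e.g.,][]{carrasco2018}.

The closest work is \citet{jia2026}, which contains the only earlier proof of
Theorem~\ref{thm:saddle} that we know of. The theorem, both optimal strategies
and the affine lower bound are his. Our contribution is the way in which they
are verified. \citet{mcgovern2026} and \citet{he2026}, the second of which
subsumes the first, construct saddle points when nothing is known about the
distribution. They work with the mean and variance of each lottery, following
\citet{kovac2009}.

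Section~\ref{sec:env} states the model, and Section~\ref{sec:construction}
builds the two strategies. Section~\ref{sec:main} proves the theorem.
Section~\ref{sec:ext} applies the argument to one-sided incentive constraints
and to low means. Section~\ref{sec:discussion} compares the proofs.

\section{Environment}\label{sec:env}

\subsection{Preferences and mechanisms}

An agent observes a state $\theta\in[0,1]$. An action $a\in\mathbb R$ pays him
$-(\theta-a)^2$ and pays the principal $-(\theta-b-a)^2$. A \emph{mechanism} is
a Borel kernel $\pi$ that maps each report $\hat\theta\in[0,1]$ to a lottery
$\pi(\cdot\mid\hat\theta)$ over actions with finite second moment. It belongs to
$\Pi^{IC}$ if
\begin{equation}\label{eq:IC}
\int(\theta-a)^2\,\pi(da\mid\theta)\leq\int(\theta-a)^2\,\pi(da\mid\hat\theta)
\qquad\text{for all }\theta,\hat\theta\in[0,1].
\end{equation}

\subsection{Random caps}

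A \emph{random cap} draws $Z\in[0,1]$ independently of the state and answers the
report $\hat\theta$ with the action $\min\{\hat\theta,Z\}$. Truthful reporting
selects the point of $[0,Z]$ nearest to $\theta$, whatever the value of $Z$. So
a random cap satisfies \eqref{eq:IC}, and it is implemented by announcing $Z$
and letting the agent choose from $[0,Z]$.

\subsection{Information and robustness}

Nature chooses from the set $\mathcal G_\mu$ of distributions on $[0,1]$ with
mean $\mu$. The principal's interim and ex ante payoffs are
\[
V^\pi(\theta):=-\int(\theta-b-a)^2\,\pi(da\mid\theta),
\qquad
W(\pi,G):=\int V^\pi\,dG .
\]

\begin{assumption}\label{ass:range}
$0<b<\mu<1$.
\end{assumption}

\section{A construction via memorylessness}\label{sec:construction}

Write $t_+:=\max\{t,0\}$, and set
\[
x:=\mu-b,\qquad c:=1-b,\qquad \kappa:=e^{-(c-x)/b}=e^{-(1-\mu)/b}.
\]
Let $X$ be exponential with mean $b$. It has variance $b^2$, and it is
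\emph{memoryless}: for $h\geq0$, the event $\{X\geq h\}$ has probability
$e^{-h/b}$, and conditional on this event $X-h$ is distributed as $X$.

\paragraph{The candidate distribution.}
Let $T:=x+X$. Define $\rho(t):=t$ for $t<c$ and $\rho(t):=1$ for $t\geq c$, and
let $G^*$ be the law of $\rho(T)$. Thus $G^*(\theta)=1-e^{-(\theta-x)/b}$ on
$[x,c]$, and the remaining mass $\kappa$ sits at $1$.

\begin{lemma}[Pooling the tail]\label{lem:pool}
The distribution $G^*$ has mean $\mu$ and variance $b^2(1-\kappa)$. Moreover, if
$Y$ is square integrable and is independent of $T$ conditional on $\{T\geq c\}$,
then
\begin{equation}\label{eq:pool}
\E(\rho(T)-Y)^2=\E(T-Y)^2-\kappa b^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho(T)=T$ outside $\{T\geq c\}$. This event has probability $\kappa$,
and conditional on it $T$ is distributed as $c+X$, with mean $1=\rho(T)$ and
variance $b^2$. This gives $\E\rho(T)=\E T=\mu$ and \eqref{eq:pool}. Taking
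$Y=\mu$ gives the variance.
\end{proof}

\paragraph{The candidate mechanism.}
Toss a fair coin, independent of $X$. Set $Z:=c$ on heads and
$Z:=\max\{x,c-X\}$ on tails, and let $\pi^*$ be the resulting random cap. The
cdf of $Z$ is
\[
R^*(z)=
\begin{cases}
0, & z<\mu-b,\\
\tfrac12 e^{(z+b-1)/b}, & \mu-b\leq z<1-b,\\
1, & z\geq1-b.
\end{cases}
\]
These are exactly the objects $G^*$, $\pi^*$ and $R^*$ of \citet{jia2026}.

\section{Main result: the saddle point}\label{sec:main}

\begin{theorem}[Saddle point; \citealp{jia2026}]\label{thm:saddle}
Let Assumption~\ref{ass:range} hold. For all $\pi\in\Pi^{IC}$ and
$G\in\mathcal G_\mu$,
\[
W(\pi^*,G)\geq W(\pi^*,G^*)\geq W(\pi,G^*).
\]
Hence
\[
\sup_{\pi\in\Pi^{IC}}\inf_{G\in\mathcal G_\mu}W(\pi,G)
=\inf_{G\in\mathcal G_\mu}\sup_{\pi\in\Pi^{IC}}W(\pi,G)
=V^*:=-b^2(1-\kappa)=-\Var_{G^*}(\theta),
\]
and the random cap with cdf $R^*$ is robustly optimal.
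\end{theorem}

\paragraph{Roadmap.}
Step 1 holds every mechanism down to $V^*$ by one shift of the reports. Step 2
shows that $\pi^*$ secures $V^*$.

\subsection{Step 1: one deviation bounds every mechanism}

\begin{proposition}[Upper bound]\label{prop:upper}
$W(\pi,G^*)\leq V^*$ for every $\pi\in\Pi^{IC}$.
\end{proposition}

\begin{proof}
Let $L(s,t):=\int(s-a)^2\,\pi(da\mid\rho(t))$ for $s\in\mathbb R$ and $t\geq0$.
Then
\begin{equation}\label{eq:up}
L(s,t)\geq L(s,s)\qquad\text{whenever }0\leq s\leq t.
\end{equation}
For $s<c$ this is \eqref{eq:IC}, and for $s\geq c$ it is an equality.

Given $T$, draw $a$ from $\pi(\cdot\mid\rho(T))$, and put $D:=T-a$. Taking $t$
large in \eqref{eq:up} shows that
$\E D^2=\E L(T,T)\leq\E\int(T-a')^2\,\pi(da'\mid1)<\infty$. For $h>0$,
\begin{equation}\label{eq:shift}
\E(D-h)^2=\E L(T-h,T)
\geq\E\bigl[L(T-h,T-h)\,\one\{X\geq h\}\bigr]
=e^{-h/b}\,\E D^2 .
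\end{equation}
The inequality uses $L\geq0$ and \eqref{eq:up}, and the last equality is
memorylessness. Since $e^{-h/b}\geq1-h/b$, expanding the square gives
$\E D^2-2b\,\E D\geq-bh$. Letting $h\downarrow0$, we obtain $\E(D-b)^2\geq b^2$.

On $\{T\geq c\}$ the action comes from the fixed lottery $\pi(\cdot\mid1)$, so
\eqref{eq:pool} applies with $Y=a+b$. It gives
\begin{equation}\label{eq:WD}
W(\pi,G^*)=\kappa b^2-\E(D-b)^2\leq\kappa b^2-b^2=V^*.\qedhere
\end{equation}
\end{proof}

\subsection{Step 2: the guarantee of the random cap}

\begin{proposition}[Lower bound]\label{prop:lower}
For every $\theta\in[0,1]$,
\begin{equation}\label{eq:V}
V^{\pi^*}(\theta)=-b^2+\kappa b\,(\theta-x)_+ +(\theta-c)_+(1-\theta).
\end{equation}
In particular, $W(\pi^*,G)\geq V^*$ for every $G\in\mathcal G_\mu$.
\end{proposition}

\begin{proof}
For any real $z$, the action $\min\{\theta,z\}$ costs the principal
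$\lambda(\theta-z)$, where $\lambda(t):=(t_+-b)^2$. For every real $t$,
\begin{equation}\label{eq:lambda}
\E\lambda(t+X)=b^2+t_+^2 .
\end{equation}
For $t\geq0$ this restates the mean and variance of $X$. For $t<0$, the loss is
$b^2$ on $\{X<-t\}$, and by memorylessness its conditional mean on
$\{X\geq-t\}$ is $\Var X=b^2$.

So the untruncated cap $c-X$ has expected loss $b^2+(\theta-c)_+^2$. Truncation
at $x$ matters with probability $\kappa$, and it then replaces a cap distributed
as $x-X$ by the cap $x$. By \eqref{eq:lambda}, this changes the expected loss by
\[
\kappa\bigl[\lambda(\theta-x)-b^2-(\theta-x)_+^2\bigr]=-2\kappa b\,(\theta-x)_+ .
\]
Averaging over the coin,
\[
-V^{\pi^*}(\theta)
=\tfrac12\bigl((\theta-c)_+-b\bigr)^2
+\tfrac12\bigl[b^2+(\theta-c)_+^2-2\kappa b\,(\theta-x)_+\bigr],
\]
which is \eqref{eq:V} because $b+c=1$. Hence
$V^{\pi^*}(\theta)\geq-b^2+\kappa b(\theta-x)$ on $[0,1]$, and the right side
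has expectation $V^*$ under every $G\in\mathcal G_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
We have $\pi^*\in\Pi^{IC}$ because it is a random cap, and
$G^*\in\mathcal G_\mu$ with variance $-V^*$ by Lemma~\ref{lem:pool}. The two
propositions give $W(\pi^*,G)\geq V^*\geq W(\pi,G^*)$ for all feasible $\pi$ and
$G$. In particular $W(\pi^*,G^*)=V^*$, and all the claims follow.
\end{proof}

\begin{remark}[Best responses]
The equality cases recorded by \citet{jia2026} can be read off as well. By
\eqref{eq:V}, a distribution in $\mathcal G_\mu$ is a worst case for $\pi^*$
exactly when it is supported on $[x,c]\cup\{1\}$. Under a fixed cap $z\in[x,c]$
we have $a=\min\{T,z\}$, so $\E(D-b)^2=\E\lambda(x-z+X)=b^2$ and \eqref{eq:WD}
holds with equality. Every such cap, and every mixture of them, is therefore a
best response to $G^*$.
\end{remark}

\section{Extensions}\label{sec:ext}

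The proof of the theorem is complete. This section records two by-products.

\subsection{One-sided incentive constraints}

Let $\Pi^{\uparrow}\supseteq\Pi^{IC}$ consist of the mechanisms that satisfy
\eqref{eq:IC} whenever $\hat\theta\geq\theta$. This is the relevant class if the
agent can exaggerate the state but cannot understate it.

\begin{corollary}[Upward constraints suffice]\label{cor:onesided}
Theorem~\ref{thm:saddle} holds with $\Pi^{\uparrow}$ in place of $\Pi^{IC}$.
\end{corollary}

\begin{proof}
The upper bound uses \eqref{eq:IC} only in \eqref{eq:up}, where a type $s<c$
considers the report $\rho(t)\geq s$.
\end{proof}

Neither monotonicity nor the envelope identity holds on $\Pi^{\uparrow}$. For
example, the decreasing rule $a(\hat\theta)=-\hat\theta$ belongs to it. Under
this rule the agent's truthful payoff has slope $-8\theta$, whereas the envelope
identity would require the slope $2(a(\theta)-\theta)=-4\theta$.

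\subsection{Means below the bias}

Sections~\ref{sec:construction} and~\ref{sec:main} use only $0\leq x<c$, so they
also cover $\mu=b$. Denote the objects for that case, in which $x=0$, by $G_0$,
$\pi_0$ and $\kappa_0$. Now let $0\leq\mu<b<1$, and put $p:=\mu/b$ and
$d:=b-\mu$. Following \citet{jia2026}, let $G_\mu:=pG_0+(1-p)\delta_0$, which
has mean $\mu$. Let $\pi_\mu$ run $\pi_0$ to obtain $y\geq0$, and then take the
action $A_y$ that equals $y$ with probability $2y/(2y+d)$ and $-y-d$ otherwise.

\begin{proposition}[Low means; \citealp{jia2026}]\label{prop:low}
The pair $(\pi_\mu,G_\mu)$ is a saddle point on
$\Pi^{IC}\times\mathcal G_\mu$, with value $-\mu(2b-\mu-b\kappa_0)$.
\end{proposition}

\begin{proof}
Fix $\pi\in\Pi^{IC}$ and repeat Step 1 with $x=0$, this time keeping the event
$\{X<h\}$, for $0<h\leq1$. On that event
$(T-h-a)^2\geq a^2-2h|a|\geq(1-h)a^2-h$, so \eqref{eq:up} gives
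$L(T-h,T)\geq(1-h)L(0,0)-h$. Thus \eqref{eq:shift} improves to
\[
\E(D-h)^2\geq e^{-h/b}\,\E D^2+(1-e^{-h/b})\bigl[(1-h)L(0,0)-h\bigr].
\]
The two sides agree at $h=0$. Comparing their derivatives there gives
$\E(D-b)^2\geq b^2+L(0,0)$, and so $W(\pi,G_0)\leq-b^2(1-\kappa_0)-L(0,0)$.
Since $pa^2+(1-p)(a+b)^2\geq p(1-p)b^2$ for every $a$,
\[
W(\pi,G_\mu)
\leq-pb^2(1-\kappa_0)-\int\bigl[pa^2+(1-p)(a+b)^2\bigr]\pi(da\mid0)
\leq-\mu(2b-\mu-b\kappa_0).
\]

Conversely, $\E A_y=y-d$ and $\E A_y^2=y^2+d^2$, so
$\E(s-A_y)^2=(s-y)^2+2ds+d^2$ for every real $s$. The added terms do not involve
$y$, so taking $s=\theta$ shows that $\pi_\mu\in\Pi^{IC}$. Taking $s=\theta-b$
and using \eqref{eq:V} with $x=0$ gives, for $G\in\mathcal G_\mu$,
\[
W(\pi_\mu,G)=W(\pi_0,G)+d^2\geq-b^2+\kappa_0b\mu+d^2
=-\mu(2b-\mu-b\kappa_0).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{What the proof removes}

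For the upper bound, \citet{jia2026} uses the envelope identity, a Fubini
argument that turns it into a payoff decomposition, the explicit form of a
signed measure, and the monotonicity of the expected action. Here the identity
\eqref{eq:pool} and the inequality \eqref{eq:shift} replace all four. No
regularity of the mechanism has to be established, because the only limit
concerns the two numbers $\E D$ and $\E D^2$. Corollary~\ref{cor:onesided}
confirms that the earlier tools are not being used implicitly, since the bound
holds on a class of mechanisms for which they fail.

For the lower bound, the earlier proof uses a three-part formula for
$V^{\pi^*}$, derived in its Appendix D by differentiating the moments of
$\min\{\theta,Z\}$ region by region. Here \eqref{eq:lambda} gives the formula in
every state at once. The argument also explains why the two bounds meet. Start
from the loss $b^2$ of full discretion. Nature's truncation and the principal's
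truncation each act on the event $\{X\geq1-\mu\}$, and each contributes
$\kappa b^2$ to the corresponding bound.

\subsection{Scope and limitations}

Quadratic loss is what turns the first-order term of \eqref{eq:shift} into a
bound on the principal's loss, and constant bias is what lets one shift serve
all types. We have not reproved the convex-order extension in \citet{jia2026}.
Its worst-case distribution keeps the upper tail of the prior instead of pooling
it, so Lemma~\ref{lem:pool} does not apply to it.

\end{document}
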